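\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cY}{\mathcal Y}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Sign}{Sign}
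\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\title{The Curse of Sample Complexity for Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipschitz operators between function spaces cannot be learned at an algebraic rate. The known proofs use operators unrelated to any differential equation, which leaves room for the hope that solution operators of well-posed PDEs always escape this \emph{curse of sample complexity}. We show that they do not. In every dimension $d\ge3$ we construct a Lipschitz, coercive Hamiltonian $H$ with the following property. The solution operators of $\partial_tu+H(\nabla u)+V(x)=0$, where only the smooth potential $|V|\le1$ is unknown, are as hard to learn as arbitrary nonexpansive operators. For initial data in a $C^\alpha$-ball, $\alpha\ge2d$, their metric entropy is $\exp(\Theta(\eps^{-d/\alpha}))$, and the minimax mean squared error under the least favourable design has exact order $(\log n)^{-2\alpha/d}$. A polylogarithmic lower bound also holds for smooth product designs of the kind used for holomorphic operators. For every convex Lipschitz, coercive $H$, in contrast, the error is $O(n^{-1/(d+1)})$. The main tool is a universality theorem: a bounded potential can make the equation evaluate any monotone Boolean function of $N$ features of the initial datum, at an amplitude of order $N^{-2}$.

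\medskip\noindent\textbf{Keywords:} operator learning, minimax estimation, metric entropy, Hamilton--Jacobi equations, viscosity solutions, homogenization
\end{abstract}

\section{Introduction}

Operator learning aims to recover a map $G_0$ between function spaces, typically the solution map of a PDE, from examples. In the random design model one observes
\begin{equation}\label{eq:rd}
X_i\overset{\text{i.i.d.}}{\sim}\gamma,\qquad Y_i=G_0(X_i)+\sigma\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the $\xi_i$ are independent Gaussian white noises on a Hilbert space $\cY$. Its continuous counterpart, studied by Hoang, Wang and Zech \cite{HWZ}, is
\begin{equation}\label{eq:wn}
\mathbb Y=G_0+\frac{\sigma}{\sqrt n}\mathbb W,
\end{equation}
with $\mathbb W$ a white noise on $L^2(\gamma,\cY)$.

Two regimes are understood. If $G_0$ is only known to be Lipschitz, no estimator converges at an algebraic rate \cite{KLM,AMP,Liu}. If $G_0$ is holomorphic, the minimax rate is algebraic \cite{RWZ,HWZ}. This has prompted a search for structural assumptions which give algebraic rates and still cover the operators arising from PDEs \cite{HWZ,BFN}. Behind that search lies a more basic question:
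\begin{quote}
Is the curse of sample complexity an artefact of abstract operator classes, or does it occur among the solution operators of a well-posed PDE?
\end{quote}
We show that it occurs, at full strength, for a scalar first-order equation with one unknown bounded coefficient.

\subsection{Main Results}

\paragraph{Hamilton--Jacobi equations with an unknown potential.}
Call $H:\R^d\to\R$ \emph{admissible} if it is Lipschitz and $H(p)\to\infty$ as $|p|\to\infty$. Let $G_V:u_0\mapsto u(1,\cdot)$ be the viscosity solution operator of
\begin{equation}\label{eq:HJ}
\partial_tu+H(\nabla u)+V(x)=0\quad\text{on }(0,1]\times\T^d,\qquad u(0,\cdot)=u_0,
\end{equation}
and set
\[
\cG(H)=\{G_V:\ V\in C^\infty(\T^d),\ \|V\|_\infty\le1\}.
\]
Uniformly in $V$, these operators preserve order, are nonexpansive in the supremum norm, have finite speed of propagation, and preserve Lipschitz regularity. The inputs belong to the unit ball $K_\alpha$ of $C^\alpha(\T^d)$, and $\cY=L^2(\T^d)$. For a class $\cM$ and a design $\gamma$ on $K_\alpha$, write
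\[
\cR_n(\cM,\gamma)=\inf_{\widehat G_n}\sup_{G_0\in\cM}\E_{G_0}\|\widehat G_n-G_0\|^2_{L^2(\gamma,\cY)} .
\]

\begin{theorem}[Minimax upper and lower bounds]\label{thm:main}
Let $d\ge3$. There is an admissible Hamiltonian $H_*$ such that the following holds for all $\alpha\ge2d$ and $\sigma>0$, in both \eqref{eq:rd} and \eqref{eq:wn}.
\begin{enumerate}
\item With the supremum taken over all designs on $K_\alpha$,
\[
\sup_\gamma\cR_n(\cG(H_*),\gamma)\simeq(\log n)^{-2\alpha/d}.
\]
The class of all nonexpansive operators whose outputs obey the same supremum and Lipschitz bounds has the same rate.
\item For the uniform product design \eqref{eq:product} with decay $s\ge6$, there is $C<\infty$ with $\cR_n(\cG(H_*),\gamma)\gtrsim(\log n)^{-C}$.
\item For every convex admissible $H$, we have $\sup_\gamma\cR_n(\cG(H),\gamma)\lesssim n^{-1/(d+1)}$.
\end{enumerate}
\end{theorem}

Consequently, no structural assumption can both break the curse and be satisfied uniformly by the solution operators of \eqref{eq:HJ} for $H=H_*$. This rules out any assumption built only from locality, the semigroup law, the comparison principle, stability and Lipschitz regularity of solutions. The lower bounds are the substance of the theorem. The upper bounds follow from standard entropy arguments.

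\paragraph{Metric entropy.}
The entropy of $\cG(H_*)$ is $\exp(\Theta(\eps^{-d/\alpha}))$, whereas it is $O(\eps^{-2d})$ for convex $H$ (Section~\ref{sec:entropy}). Thus each \emph{solution} is resolved to accuracy $\eps$ by a grid of mesh size $\eps$, but describing the \emph{operator} to that accuracy takes exponentially many bits.

\paragraph{Universality.}
The lower bounds rest on Theorem~\ref{thm:univ}, which makes \eqref{eq:HJ} evaluate an arbitrary max--min formula in $N$ variables. Such a formula may have exponentially many terms, and coercivity appears to forbid evaluating it. The solution is uniformly Lipschitz, so exponentially many devices packed into the torus carry exponentially small signals, and a nonexpansive flow cannot amplify them. However, a device that is eight times smaller is also eight times faster. We run it eight times, on eight consecutive slices of the input range, and accumulate the results. Doubling the number of terms then \emph{adds} a constant to the running time and loses no amplitude.

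\subsection{Related Literature}

\paragraph{Complexity of operator learning.}
For Lipschitz and $C^k$ operators, lower bounds on model size are due to Lanthaler and Stuart \cite{LS}, and lower bounds on sample size to \cite{KLM,AMP}. Liu \cite{Liu} obtains sharp rates under product measures, and Meister \cite{Mei} obtains logarithmic rates in functional regression under least favourable designs. Lanthaler \cite{Lan} proves the entropy lower bound $\exp(c\eps^{-d/\alpha})$ for all Lipschitz functionals on a $C^\alpha$-ball. We show that a family of PDEs already attains this bound.

Results for PDEs have mostly been positive. Besides the holomorphic theory \cite{RWZ,HWZ}, linear elliptic equations can be learned efficiently even when the coefficient is merely bounded and uniformly elliptic \cite{BHT,SO}. Hamilton--Jacobi equations are the example with which \cite{LS} \emph{beats} the curse of parametric complexity. That result concerns a fixed smooth Hamiltonian and classical solutions, so it is consistent with ours. Schaeffer \cite{Sch} proves lower bounds on network size for classes of semilinear equations. We know of no published family of well-posed PDE solution operators for which algebraic sample complexity has been excluded.

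\paragraph{Nonconvex Hamilton--Jacobi equations.}
Media designed to exploit nonconvexity appear in the counterexamples to stochastic homogenization of Ziliotto \cite{Zil} and Feldman and Souganidis \cite{FS}, and in Cooperman's examples of slow periodic homogenization \cite{Coo}. A space direction that behaves like time is a feature of the oriented games of \cite{DSZ}. The elementary operations below are dilations and erosions in the sense of mathematical morphology \cite{Mat}. The fact that max--min formulas can be evaluated slice by slice is the threshold decomposition of stack filters \cite{WCG}. The entropy estimates of \cite{BDN} concern the solutions of one equation, which is a different object from a family of operators.

\subsection{Notation}
We set $\T^d=(\R/2\pi\mathbb Z)^d$, with normalized measure. The $C^\alpha$-norm is scaled so that the elements of $K_\alpha$ are bounded by $1$ and $1$-Lipschitz. For operators, $\|G\|_{\infty,\cY}=\sup_{u\in K_\alpha}\|G(u)\|_\cY$. Covering numbers are denoted by $\cN(\eps,\cM,\|\cdot\|)$. Balls $B(x,r)$ are closed, $A^\circ$ is the interior of $A$, $\osc u=\sup u-\inf u$, and $a\vee b=\max\{a,b\}$. We put $m=d-1\ge2$ and write $x=(x',x_d)\in\R^m\times\R$, with $\nabla'$ the gradient in $x'$. The symbols $\lesssim,\gtrsim,\simeq$ hide constants that depend only on $d,\alpha,\sigma,H$ and the parameters of \eqref{eq:product}.

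\section{A Class of Hamilton--Jacobi Solution Operators}

\subsection{Basic Properties of $\cG(H)$}

Solutions are understood in the viscosity sense, and every Hamiltonian below is Lipschitz in all its variables. We use four classical facts. For (V1)--(V3) see \cite{BCD}, and for (V4) see \cite{LPV,Eva}.
\begin{enumerate}[label=(V\arabic*)]
\item The Cauchy problem with Lipschitz data has a unique solution. If the Hamiltonian is $\Lambda$-Lipschitz in $p$, and $u$, $v$ are a continuous sub- and supersolution in the backward cone of slope $\Lambda$ with vertex $(t,x)$, then $(u-v)(t,x)\le\max_{B(x,\Lambda t)}(u-v)(0,\cdot)$.
\item Sub- and supersolutions are stable under locally uniform limits. The minimum of two supersolutions is a supersolution, and the maximum of two subsolutions is a subsolution.
\item If the Hamiltonian is convex or concave in $p$, the solution is given by the optimal control formula. In particular, $G_V(u)(x)=\inf_y\{u(y)+A_V(y,x)\}$ for convex $H$, with $A_V$ independent of $u$. For Lipschitz $\omega\ge0$, the solution of $\partial_tv=(|\nabla v|-\omega(x))_+$ with $v(0,\cdot)=u$ is
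\begin{equation}\label{eq:control}
v(t,x)=\sup\Big\{u(y)-\int_\Gamma\omega\,ds:\ \Gamma\text{ is a path from $x$ to $y$ of length}\le t\Big\}.
\end{equation}
\item Let $H$ be admissible and let $V(x,y)$ be bounded and Lipschitz on $\R^d\times\R/\mathbb Z$. Then the solutions on $\R^d$ with potential $V(x,x_d/\eps)$ and a fixed bounded Lipschitz datum converge locally uniformly, as $\eps\to0$, to the solution of $\partial_tu+\overline H(x,\nabla u)=0$. The function $\overline H$ is Lipschitz, with constant at most $\Lip H$ in $p$. Moreover, $\overline H(x,p)=\lambda$ whenever $H(p+w'(y)e_d)+V(x,y)=\lambda$ has a periodic solution $w$.
\end{enumerate}

\begin{lemma}\label{lem:basic}
For admissible $H$ there is $L=L(H)$ such that, for $\|V\|_\infty,\|V'\|_\infty\le1$ and $1$-Lipschitz $u,u'$,
\[
\|G_V(u)-u\|_\infty\le L-1,\quad \Lip G_V(u)\le L,\quad \|G_V(u)-G_{V'}(u')\|_\infty\le\|u-u'\|_\infty+\|V-V'\|_\infty .
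\]
\end{lemma}
\begin{proof}
The last bound follows from (V1). With $C=1+\max_{|p|\le1}|H(p)|$, the functions $u\pm Ct$ are a super- and a subsolution. Hence the solution is $C$-Lipschitz in time, and coercivity bounds its gradient.
\end{proof}

Thus $\cG(H)$ is contained in the class $\cL$ of all maps on $K_\alpha$ that are nonexpansive in the supremum norm and take values in $\{v:\|v\|_\infty\le L,\ \Lip v\le L\}$.

\subsection{Universality}

For a nonempty family $\cA$ of nonempty subsets of $\{1,\dots,N\}$, let
\[
F_\cA(z)=\max_{S\in\cA}\min_{j\in S}z_j,\qquad z\in\R^N.
\]
On $\{0,1\}^N$ these are exactly the nonconstant monotone Boolean functions. For every nondecreasing $\phi:\R\to\R$,
\begin{equation}\label{eq:commute}
F_\cA(\phi(z_1),\dots,\phi(z_N))=\phi(F_\cA(z)).
\end{equation}
Fix the dimensional constants $T=40d+7$, $q=T+5$, $c_0=10^{-5}/q$, $r_0=1/(180dq)$, and the sets
\[
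Q=[-q,q]^d,\qquad \Sigma=\{x:\ |x'|\le1,\ T\le x_d\le T+1\}.
\]

\begin{definition}\label{def:task}
A \emph{task} consists of an integer $N\ge2$, a family $\cA$, an amplitude $0<a\le c_0N^{-2}$, points $y_1,\dots,y_N\in[0,1]^d$ with first coordinates $y_{j,1}=j/(2N)$, and a $\frac12$-Lipschitz offset $\theta:\R^m\to[0,a/2]$. A bounded $1$-Lipschitz function $v$ on $\R^d$ is an \emph{input} for the task if
\[
\osc(v|_Q)\le\frac a2,\qquad \Lip(v|_Q)\le\frac1{8N}.
\]
Its \emph{features} are $z_j(v)=\max\{v(x',y_{j,d})+\theta(x'):\ |x'-y_j'|\le a\}$, $j=1,\dots,N$.
\end{definition}

\begin{theorem}[Universality]\label{thm:univ}
Let $d\ge3$. There is an admissible $H_*$ with the following property. For every task, every $0<r\le r_0$ and every $\eta>0$, there is $G\in\cG(H_*)$ such that
\[
\big|r^{-1}G(u_0)(rx)-F_\cA(z(u_0^r))\big|\le\eta\qquad\text{for all }x\in\Sigma,
\]
whenever $u_0$ is a function on $\T^d$ whose rescaling $u_0^r(x)=r^{-1}u_0(rx)$ is an input for the task.
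\end{theorem}

The point is that the permitted amplitude is polynomial in $N$, however large $\cA$ is.

\section{Proof of the Universality Theorem}

We first evaluate $F_\cA$ by elementary operations on Lipschitz functions on $\R^m$. We then realize these operations by a time-dependent equation, turn time into the coordinate $x_d$, and finally encode the result in a scalar potential.

\subsection{Computing with Lipschitz Functions}

A \emph{state} is a bounded $1$-Lipschitz function on $\R^m$.

\begin{definition}\label{def:move}
Let $Z\subset\R^m$ be compact with finitely many connected components, and let $\tau>0$. The \emph{fill} on $Z$ of duration $\tau$ takes the state $u$ to the state $w$ if
\begin{enumerate}
\item $w\ge u$, and $w$ is constant on each component of $Z$;
\item from every $x$ there is a path of length at most $\tau$, with endpoint $y$, such that $w(x)\le u(y)-l$, where $l$ is the length of the part of the path outside $Z$.
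\end{enumerate}
The \emph{drain} on $Z$ takes $u$ to $w$ if the fill takes $-u$ to $-w$. Fills and drains are called \emph{moves}, and a \emph{program} is a finite sequence of moves.
\end{definition}

A move neither raises the supremum nor lowers the infimum of a state. We use three further rules.

\emph{Elementary moves.} Suppose that $\osc u\le\rho$, that the components $Z_i$ are at mutual distance at least $\rho$, and that any two points of $Z_i$ are joined in $Z_i$ by a path of length at most $\tau-\rho$. Then the fill and the drain take $u$, respectively, to
\begin{equation}\label{eq:elem}
\max\Big\{u,\ \max_i\big(\max_{Z_i}u-\dist(\cdot,Z_i)\big)\Big\},\qquad
\min\Big\{u,\ \min_i\big(\min_{Z_i}u+\dist(\cdot,Z_i)\big)\Big\}.
\end{equation}
Indeed, the first function equals $\max_{Z_i}u$ on $Z_i$, and its $i$-th term exceeds $u$ only within distance $\rho$ of $Z_i$. For (ii), go straight to $Z_i$ and then inside $Z_i$ to a maximum point of $u$.

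We often take for $Z$ a ball of radius $R$, minus the interiors of finitely many disjoint balls lying in its interior. Because $m\ge2$, we may replace chords by arcs, so any two points of $Z$ are joined in $Z$ by a path of length at most $\pi R$.

\emph{Scaling.} Moves are invariant under translations and the addition of constants. They are also invariant under $u\mapsto\lambda u(\cdot/\lambda)$, $Z\mapsto\lambda Z$, $\tau\mapsto\lambda\tau$.

\emph{Parallel execution.} Let $B_i$ be finitely many disjoint balls on which a state $u$ equals a constant $c$. Suppose that moves of the same type and duration, on sets $Z^i\subset B_i$, take $u_i$ to $w_i$, where $u_i=w_i=c$ outside $B_i$. Then the move on $\bigcup_iZ^i$ takes $u+\sum_i(u_i-c)$ to $u+\sum_i(w_i-c)$. For (ii), use the constant path if $x\notin\bigcup_iB_i$. If $x\in B_i$, use the given path when it ends in $B_i$, and otherwise stop it at $\partial B_i$, where $u_i$ has the same value $c$.

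\medskip
Now set $\rho=1/(100N)$, $D=B(0,1)$, $o_j=\frac j{2N}e_1$ and $R_j=B(o_j,\rho)$. A state $u$ \emph{stores $z\in\R^N$ over $b$} if $u\ge b$, $u=b$ outside $\bigcup_jR_j$, and $\max_{R_j}u=z_j$ for all $j$. Such a state has values in $[b,b+\rho]$. The next lemma is the core of the paper.

\begin{lemma}\label{lem:machine}
Let $|\cA|\le2^k$. There is a program of total duration $32+208k$ which takes every state storing some $z$ over some $b$ to a state with maximum $F_\cA(z)$. Its sets lie in $B(0,2)$, and all states it passes through equal $b$ outside $B(0,2)$. Its sequence of move types and durations depends only on $k$.
\end{lemma}
\begin{proof}
All states have values in $[b,b+\rho]$. Except in step (c) below, all moves have duration $8$ and are elementary, and all fills act on subsets of $D$. They therefore leave the state unchanged outside $B(0,2)$.

\emph{The case $k=0$.} Let $\cA=\{S\}$. Fill $\bigcup_{j\in S}R_j$, so that $u=z_j$ on $R_j$ for $j\in S$. Next fill $D\setminus\bigcup_{j\in S}R_j^\circ$. This set contains the spheres $\partial R_j$, so it receives a value in $[\max_{j\in S}z_j,\,b+\rho]$. By \eqref{eq:elem} the values $u(o_j)=z_j$, $j\in S$, do not change. Hence $\min_Du=F_\cA(z)$, and draining $D$ gives $u=F_\cA(z)$ on $D$. Finally drain $\{1\le|x|\le2\}$. This restores the value $b$ outside $D$ and keeps $u(0)$. The total duration is $32$.

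\emph{From $k$ to $k+1$.} Write $\cA=\cA^+\cup\cA^-$ with $1\le|\cA^\pm|\le2^k$. Let $\Theta^\pm x=x/8\pm e_2/2$, $B^\pm=\Theta^\pm B(0,2)$ and $R_j^\pm=\Theta^\pm R_j$. The balls $B^+$, $B^-$ and $R_1,\dots,R_N$ are disjoint and lie in $D^\circ$. Put
\[
Z_j=R_j\cup R_j^+\cup R_j^-\cup[o_j,\Theta^+o_j]\cup[o_j,\Theta^-o_j]\subset B(0,3/4).
\]
The two segments form the $1$-Lipschitz graph $x_1=\frac j{2N}(1-\frac74|x_2|)$, $|x_2|\le\frac12$. Distinct graphs are at distance at least $1/(16\sqrt2N)>3\rho$. So the sets $Z_j$ are at mutual distance at least $\rho$.

Say that a state is \emph{at level $c$} if
\[
u=c\ \text{ on }D\setminus\textstyle\bigcup_jR_j^\circ,\qquad u\le c\ \text{ outside }D,\qquad \max_{R_j}u=z_j\vee c\ \text{ for all }j .
\]
The initial state is at level $b$. Starting at level $c$, one \emph{round} consists of the following steps.
\begin{enumerate}[label=(\alph*)]
\item Fill $\bigcup_jZ_j$. Now $u=z_j\vee c$ on $Z_j$, $u\ge c$ on $D$, and nothing has changed outside $D^\circ$.
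\item Drain $D\setminus\bigcup_j(R_j\cup R_j^+\cup R_j^-)^\circ$. This set receives the value $c$. By \eqref{eq:elem} the maximum on $R_j$ remains $z_j\vee c$, because $z_j\le c+\rho$. On the smaller balls $R_j^\pm$ we have $u\ge c$, with maximum
\[
z_j'=\min\{z_j\vee c,\ c+\rho/8\}.
\]
\item In $B^\pm$ the state is now a copy, scaled by $1/8$ and shifted by $c$, of a state storing $8(z'-c)$ over $0$. Execute the scaled programs for $\cA^+$ and $\cA^-$ in parallel, which is possible because their types and durations agree. Afterwards $\max_{B^\pm}u=F_{\cA^\pm}(z')\ge c$, and $u$ is unchanged outside $B^+\cup B^-$.
\item Fill $D\setminus\bigcup_jR_j^\circ$. The resulting state is at level $c'=F_{\cA^+}(z')\vee F_{\cA^-}(z')=F_\cA(z')$.
\end{enumerate}
By \eqref{eq:commute}, $c'=\min\{F_\cA(z)\vee c,\ c+\rho/8\}$. After $i$ rounds the level is therefore $\min\{F_\cA(z),\,b+i\rho/8\}$, and after eight rounds it is $F_\cA(z)$. To finish, fill $\bigcup_jR_j$ and then drain $D$. This gives $u=F_\cA(z)$ on $D$ and $u\le F_\cA(z)$ elsewhere. The total durations $\tau_k$ satisfy
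\[
\tau_{k+1}=8\Big(3\cdot8+\frac{\tau_k}8\Big)+2\cdot8=\tau_k+208.\qedhere
\]
\end{proof}

For the rest of this section we fix a task and write $C_j=B(y_j',a)$ and $E=B(0,d)\subset\R^m$.

\begin{lemma}\label{lem:load}
There is a program of total duration at most $20d+1$ which takes every state $u$ with $\osc u\le a$ to a state equal to $F_\cA(z)$ on $E$, where $z_j=\max_{C_j}u$.
\end{lemma}
\begin{proof}
Let $\lambda=100Na$ and $\Theta x=\lambda x-e_2$, so that $\Theta R_j$ has radius $a$. Let $Z_j$ be the union of $C_j$, $\Theta R_j$ and the segments $[y_j',o_j]$ and $[o_j,\Theta o_j]$. The projection of these segments to the $(x_1,x_2)$-plane lies in a graph $x_1=\frac j{2N}f(x_2)$, where $f\ge\lambda$ is $1$-Lipschitz and independent of $j$. Distinct graphs are at distance at least $50a/\sqrt2$. So the $Z_j$ are at mutual distance at least $a$.

Perform four elementary moves of duration $4d$. Fill $\bigcup_jC_j$. Drain $E\setminus\bigcup_jC_j^\circ$, which gives this set a value $b$ with $b\le z_j\le b+a$ and keeps $\max_{C_j}u=z_j$. Fill $\bigcup_jZ_j$. Drain $E\setminus\bigcup_j(\Theta R_j)^\circ$. In $\Theta B(0,2)$ the state is now a scaled and shifted copy of one storing $(z-b)/\lambda$ over $0$, and it equals $b$ on the rest of $E$.

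Execute the scaled program of Lemma~\ref{lem:machine} with $k=N$. Its duration is $\lambda(32+208N)\le24000N^2a\le1$. Finally fill $E$, with duration $4d$.
\end{proof}

\subsection{A Time-Dependent Equation}

Define six $1$-Lipschitz functions on $\R^m$, each bounded by $2$:
\[
g_1(p)=\min\{|p|,2\},\quad g_2(p)=\min\{(|p|-1)_+,2\},\quad g_3=-g_1,\quad g_4=-g_2,\quad g_5=1,\quad g_6=0 .
\]

\begin{lemma}\label{lem:flow}
Let the fill of duration $\tau$ on a set $Z$ with $k$ components take $u$ to $w$. For $\delta>0$ let $\omega=\min\{1,\dist(\cdot,Z)/\delta\}$. Then the solution of
\begin{equation}\label{eq:flow}
\partial_tv=(1-\omega)g_1(\nabla v)+\omega g_2(\nabla v),\qquad v(0,\cdot)=u,
\end{equation}
satisfies $w\le v(\tau,\cdot)\le w+4k\delta$. Moreover, the flow of \eqref{eq:flow} preserves bounded $3$-Lipschitz functions.
\end{lemma}
\begin{proof}
For $|p|\le2$ the right-hand side is $\tilde g(x,p)=|p|-\omega(x)\min\{|p|,1\}$. Let $v$ be the solution for $\tilde g$. Since $u$ is a subsolution and $u+t$ a supersolution, $v$ is $1$-Lipschitz in time. Since $\tilde g\ge|p|-1$, it is $2$-Lipschitz in space. Hence $v$ solves \eqref{eq:flow}.

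Let $\omega'=\min\{1,(\dist(\cdot,Z)/\delta-1)_+\}$. Then
\[
(|p|-\omega)_+\le\tilde g(x,p)\le(|p|-\omega')_+ .
\]
The left inequality, \eqref{eq:control} and Definition~\ref{def:move}(ii) give $v(\tau,\cdot)\ge w$. For the upper bound, follow a path $\Gamma$ from $x$ to $y$. Each time it reaches the closed $2\delta$-neighbourhood of a component of $Z$, jump to its last visit to that neighbourhood. There are at most $k$ jumps, and each changes $w$ by at most $4\delta$. On the rest of the path, $\omega'=1$. Thus $u(y)\le w(y)\le w(x)+\int_\Gamma\omega'\,ds+4k\delta$, and \eqref{eq:control} gives the claim.

Now let $v$ solve \eqref{eq:flow} with a bounded $3$-Lipschitz datum, and put $v_*(t,x)=\min_y\{v(t,y)+3|x-y|\}$. If a test function touches $v_*$ from below at $(t,x)$, a translate of it touches $v$ from below at $(t,y)$, with $y$ a minimizer. If $y\ne x$, its spatial gradient has norm $3$. There $g_1=g_2$, so the equation does not depend on the position. Hence $v_*$ is a supersolution with the same datum as $v$. By (V1), $v\le v_*$, which says that $v(t,\cdot)$ is $3$-Lipschitz.
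\end{proof}

\begin{proposition}\label{prop:timedep}
For every $\eta>0$ there are Lipschitz weights $\pi_i\ge0$ on $\R\times\R^m$, summing to one, such that $g(t,x,p)=\sum_{i=1}^6\pi_i(t,x)g_i(p)$ has the following properties.
\begin{enumerate}
\item $g=0$ for $t\notin[3,T]$, and $0\le g(t,x,0)\le a$.
\item Let $U_0:\R^m\to[b,b+a/2]$ be $\frac12$-Lipschitz. Let $U$ solve $\partial_tU=g(t,x,\nabla U)$, with $U=U_0$ for $t\le3$. Then $b\le U\le b+a$, the function $U$ is $4$-Lipschitz in $(t,x)$, and $|U(t,x)-F_\cA(z)|\le\eta$ for $t\ge T$ and $x\in E$, where $z_j=\max_{C_j}(U_0+\theta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
On each of the time intervals below, let $\zeta$ be the tent function of height one that vanishes at the endpoints. On $[3,5]$ put $g=\zeta(t)\theta(x)$. This turns $U_0$ into the state $U_0+\theta$, whose oscillation is at most $a$.

Then assign consecutive intervals to the moves of Lemma~\ref{lem:load}, of length $2\tau$ for a move of duration $\tau$. For a fill, let $g$ be $\zeta(t)$ times the right-hand side of \eqref{eq:flow}. For a drain, change the sign. Any remaining weight is given to $g_6$. All intervals fit into $[3,T]$, and (i) holds.

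On the interval of a move, the evolution is a time change of \eqref{eq:flow}, applied to $U$ or to $-U$, over total time $\int\zeta=\tau$. These flows are nonexpansive, so the errors in Lemma~\ref{lem:flow} add up over the finitely many moves. Their sum is at most $\eta$ for small $\delta$, independently of $U_0$. Constants are solutions for $t\ge5$, which gives $b\le U\le b+a$. Finally, $U$ is $3$-Lipschitz in $x$ by Lemma~\ref{lem:flow}, and $2$-Lipschitz in $t$ because $|g|\le2$.
\end{proof}

\subsection{An Autonomous Equation}

We now read the time variable of $g$ as $x_d$. Let $\mathsf T_\mu(v)=\operatorname{sign}(v)(|v|-\mu)_+$ denote soft thresholding. For a Lipschitz function $\beta:\R^d\to[0,1]$, consider
\begin{equation}\label{eq:model}
\partial_tu+\mathcal H(x,\nabla u)=0,\qquad \mathcal H(x,p)=\mathsf T_{6(1-\beta(x))}\big(p_d-\beta(x)g(x_d,x',p')\big).
\end{equation}
Where $\beta=0$, every $6$-Lipschitz function is a stationary solution, so the datum is held in place. Where $\beta=1$, values are carried in the direction $e_d$ and processed on the way. We let the interface between the two regions pass through the points $y_j$.

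\begin{proposition}\label{prop:auto}
For every $\eta>0$ one can choose $g$ as in Proposition~\ref{prop:timedep}, and $\beta$ vanishing outside $Q^\circ$, with the following property. For each input $v$, equation \eqref{eq:model} has a subsolution $u^-$ and a supersolution $u^+$ on $(0,\infty)\times\R^d$, both $6$-Lipschitz in $x$, such that $u^-(0,\cdot)\le v\le u^+(0,\cdot)$ and
\[
u^-\ge F_\cA(z(v))-2\eta,\qquad u^+\le F_\cA(z(v))+2\eta\qquad\text{on }[T+1,\infty)\times\Sigma .
\]
\end{proposition}
\begin{proof}
Put $\kappa=1/(8N)$ and $\delta=\min\{\eta,1/3\}$. By the choice of $c_0$, we have $(2q+1)a<\kappa$. Choose a $3N$-Lipschitz function $\varphi=\varphi(x_1)$ with values in $[0,1]$ that equals $y_{j,d}$ for $|x_1-j/(2N)|\le a$. Set
\[
P(x)=|x'|+x_d-T-2,\qquad \Omega=\{x_d>-1,\ P<1\}.
\]
The closure of $\Omega$ lies in $Q^\circ$. Choose $\beta$ equal to $\min\{1,(x_d-\varphi)_+/\delta\}$ on $\Omega$ and to zero outside $Q^\circ$.

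Given an input $v$, let $b=\min_Qv$ and $U_0(x')=v(\Pi x',\varphi(x_1))$, where $\Pi$ is the projection onto $[-q,q]^m$. Then $U_0$ is $\frac12$-Lipschitz with values in $[b,b+a/2]$, and $\max_{C_j}(U_0+\theta)=z_j(v)$. Regard the function $U$ of Proposition~\ref{prop:timedep} as a function on $\R^d$, so that $\partial_dU=g(x_d,x',\nabla'U)$. Define
\[
W(t,x)=(\varphi-x_d)_++P(x)_++(f(x)-t)_+,\qquad f(x)=\min\{3(x_d-\varphi-\delta),\,x_d\}.
\]
The Lipschitz constant of $W$ in $x$ is at most $12N+6$, so $w^\pm=U\pm\kappa(W+\delta)$ are $6$-Lipschitz in $x$.

\emph{Step 1: $w^+$ is a supersolution in $\Omega$.} For $x_d<3$ we have $g=0$ and $U=U_0(x')$. There are four cases.
\begin{itemize}[itemsep=1pt]
\item If $x_d\le\varphi$, then $\beta=0$ and $w^+$ is locally independent of $t$. Both terms of \eqref{eq:model} vanish.
\item If $\varphi<x_d<\varphi+\delta$, then $w^+$ is locally independent of $t$ and nondecreasing in $x_d$. Hence $\mathcal H\ge0$ at the gradient of any test function.
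\item If $\varphi+\delta\le x_d<3$, then $\mathcal H=p_d$, and $w^+$ is locally nondecreasing along $\partial_t+\partial_d$.
\item If $x_d>2$, then $\beta=1$ and $W=P_++(x_d-t)_+$. Thus $\partial_tW+\partial_dW\ge|\nabla'W|$ almost everywhere. By convexity, mollifications $W_\eps$ satisfy this inequality everywhere. Since $g$ is $1$-Lipschitz in $p$, the function $U+\kappa W_\eps$ is a supersolution. Let $\eps\to0$ and use (V2).
\end{itemize}
The same argument shows that $w^-$ is a subsolution in $\Omega$.

\emph{Step 2: $w^-(0,\cdot)\le v\le w^+(0,\cdot)$ in $\Omega$.} For $x_d\le3$ we have $|v-U|\le\kappa|x_d-\varphi|\le\kappa(W(0,x)+\delta)$. For $x_d\ge3$ we have $|v-U|\le a\le\kappa W(0,x)$.

\emph{Step 3: extension to $\R^d$.} The functions
\[
s^-=b-\dist(x,Q),\qquad s^+=b+a+a|x_d+q|+\dist(x,Q)
\]
satisfy $s^-\le v\le s^+$. They are a stationary sub- and supersolution: in $Q^\circ$ because $0\le g(\cdot,\cdot,0)\le a$, and elsewhere because $\beta=0$. On $\partial\Omega$ we have $W\ge1$, and hence $w^+>s^+$ and $w^-<s^-$. Put $u^+=\min\{w^+,s^+\}$ and $u^-=\max\{w^-,s^-\}$ in $\Omega$, and $u^\pm=s^\pm$ outside $\Omega$. By (V2) these are a global super- and subsolution. On $[T+1,\infty)\times\Sigma$ we have $W=0$, so Proposition~\ref{prop:timedep} gives the stated bounds.
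\end{proof}

\subsection{Reduction to a Scalar Potential}

Let $\Sign$ be the set-valued sign function, with $\Sign(0)=[-1,1]$. For $1\le i\le6$, let $\chi_i$ be the $\frac14$-Lipschitz function equal to $1$ on $[30i-8,30i+8]$ and to $0$ outside $[30i-12,30i+12]$. Set
\[
\Phi(p',v)=v+6\Sign(v)+\sum_{i=1}^6\chi_i(|v|)g_i(p').
\]
This is $1$-Lipschitz in $p'$. In $v$ it increases with slope at least $\frac12$, and it covers $\R$. So there is a unique function $H_0$ on $\R^d$ with
\[
H_0(p)=v\iff p_d\in\Phi(p',v).
\]
It is $3$-Lipschitz and nondecreasing in $p_d$. We define
\begin{equation}\label{eq:Hstar}
H_1(p)=H_0(p)+4(|p|-200)_+,\qquad H_*=H_1/180 .
\end{equation}
Both are admissible and independent of the task, and $H_*$ is $1$-Lipschitz.

\begin{lemma}\label{lem:cell}
Let $\mathcal H$ be as in Proposition~\ref{prop:auto} and let $\delta>0$. There is a Lipschitz function $V:\R^d\times\R/\mathbb Z\to[-180,180]$, vanishing for $x\notin Q$, such that the effective Hamiltonian of $H_1+V$ satisfies $|\overline H(x,p)-\mathcal H(x,p)|\le C\delta$ for $|p|\le6$. Here $C$ is an absolute constant.
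\end{lemma}
\begin{proof}
Let $V^0(x,\cdot)$ take each of the twelve values $\pm30i$ on an interval of length $\beta(x)\pi_i(x_d,x')/2$, in a fixed order, and the value $0$ on the remaining interval of length $1-\beta(x)$. The endpoints of these intervals are Lipschitz in $x$. Let $V$ be a mollification of $V^0$ in $y$ at scale $\delta$. Then $V$ is Lipschitz, and $V(x,\cdot)=V^0(x,\cdot)$ outside a set of measure $C\delta$.

Fix $x$ and $|p|\le6$, and put $\lambda=\mathcal H(x,p)$. Then $|\lambda|\le8$. By the definition of soft thresholding,
\begin{equation}\label{eq:soft}
p_d=\lambda+6(1-\beta)\varsigma+\beta g(x_d,x',p')\qquad\text{for some }\varsigma\in\Sign(\lambda).
\end{equation}
Select $k(y)\in\Phi(p',\lambda-V(x,y))$, using $\varsigma$ as the value of $\Sign(0)$. The mean of $\Phi(p',\lambda-30i)$ and $\Phi(p',\lambda+30i)$ is $\lambda+g_i(p')$. Where $V=0$, we have $k=\lambda+6\varsigma$. Hence \eqref{eq:soft} shows that $\bar k=\int_0^1k\,dy$ satisfies $|\bar k-p_d|\le C\delta$.

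Since $|k|\le196$, we have $H_1=H_0$ at all gradients involved. The periodic function $w$ with $w'=k-\bar k$ satisfies $H_1(p',\bar k+w')+V=\lambda$ almost everywhere. It is a viscosity solution. Indeed, an element of its sub- or superdifferential at a point lies between the essential lower and upper limits of $w'$ there. Both limits satisfy the equation by continuity, and $H_0(p',\cdot)$ is monotone. By (V4), $\overline H(x,p',\bar k)=\lambda$, and the claim follows because $\overline H$ is $7$-Lipschitz in $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $t_*=1/(180r)$, so that $t_*\ge T+1$. Take $u^\pm$ from Proposition~\ref{prop:auto} and $V$ from Lemma~\ref{lem:cell}, with $C\delta t_*\le\eta$. Then $u^\pm\pm C\delta t$ are a super- and a subsolution for $\overline H$. So the effective solution with datum $u_0^r$ is within $3\eta$ of $F_\cA(z(u_0^r))$ on $\{t_*\}\times\Sigma$.

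By (V4), for small $\eps$ the solution $\tilde u$ for $H_1(p)+V(x,x_d/\eps)$ satisfies the same bound with $4\eta$. One $\eps$ works for all $u_0$. This is because the flows are nonexpansive and commute with adding constants, and the $1$-Lipschitz functions on $\T^d$ are compact modulo constants.

The function $r\tilde u(t/(180r),x/r)$ solves \eqref{eq:HJ} on $\R^d$ with $H=H_*$ and datum $u_0$. Its potential is bounded by $1$ and supported in $rQ\subset B(0,1)$. Extend this potential periodically. By (V1), this does not change the solution in $B(0,1)$ at time $1$. Finally, mollify the potential so that it changes by at most $r\eta$, and apply Lemma~\ref{lem:basic}. The total error is at most $5\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{Metric Entropy Upper and Lower Bounds}\label{sec:entropy}

\subsection{Metric Entropy Upper Bounds}

We use the classical bound $O(\eps^{-d/\alpha})$ for the entropy of a $C^\alpha$-ball on $\T^d$ in the supremum norm \cite{KT}.

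\begin{proposition}\label{prop:entUB}
For small $\eps$, we have $\log\cN(\eps,\cL,\|\cdot\|_{\infty,\cY})\le\exp(C\eps^{-d/\alpha})$. If $H$ is convex and admissible, then $\log\cN(\eps,\cG(H),\|\cdot\|_{\infty,\cY})\lesssim\eps^{-2d}$.
\end{proposition}
\begin{proof}
Up to an error $O(\eps)$, an element of $\cL$ is determined by its approximate values on an $\eps$-net of $K_\alpha$. This net has at most $\exp(C\eps^{-d/\alpha})$ points, and each value requires $O(\eps^{-d})$ bits.

Let $H$ be convex. A $1$-Lipschitz function satisfies $u=\min_y\{u(y)+\dist(\cdot,y)\}$, so (V3) gives
\[
G_V(u)(x)=\min_y\{u(y)+k_V(y,x)\},\qquad k_V(y,\cdot)=G_V(\dist(\cdot,y)).
\]
Thus $\|G_V-G_{V'}\|_{\infty,\cY}\le\|k_V-k_{V'}\|_\infty$. By Lemma~\ref{lem:basic}, the kernels $k_V$ are uniformly bounded and uniformly Lipschitz on $\T^{2d}$.
\end{proof}

\subsection{Metric Entropy Lower Bounds}

\begin{proposition}[Shattering]\label{prop:shatter}
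Let $d\ge3$ and $\alpha\ge2d$. There is $c>0$ such that, for every small $\eps$, there are $J\ge\exp(c\eps^{-d/\alpha})$ functions $u_1,\dots,u_J\in K_\alpha$ with the following property. For every $\omega\in\{0,1\}^J$, some $G_\omega\in\cG(H_*)$ satisfies
\[
|G_\omega(u_i)(x)-\eps\omega_i|\le\eps/4\qquad\text{for all }i\le J\text{ and }x\in r_0\Sigma .
\]
\end{proposition}
\begin{proof}
Put $h=\eps/r_0$. Let $M$ be the largest even integer with $hM^\alpha\le c_1$, where $c_1$ is a small constant, and let $N=M^d$. Write $j-1=\sum_{i=1}^dj_iM^{d-i}$ with digits $0\le j_i<M$, and set
\[
y_j=\Big(\frac j{2N},\frac{j_2}M,\dots,\frac{j_d}M\Big).
\]
These points are $1/(2M)$-separated in the maximum norm. Fix $\phi\in C_c^\infty((-\frac14,\frac14)^d)$ with $0\le\phi\le\phi(0)=1$. For each $S\subset\{1,\dots,N\}$ with $|S|=N/2$, define
\[
u_S(x)=r_0h\sum_{j\in S}\phi\big(M(x/r_0-y_j)\big).
\]
The bumps have disjoint supports, so $u_S\in K_\alpha$ if $c_1$ is small. There are $J=\binom N{N/2}\ge2^{N/2}$ such functions, and $N\simeq\eps^{-d/\alpha}$.

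Take $a=2h$ and $\theta=0$. Since $\alpha\ge2d$, for small $c_1$ we have $a\le c_0N^{-2}$ and $\Lip u_S\le ChM\le1/(8N)$. Hence $u_S^{r_0}$ is an input, with features $z_j=h\mathbf 1_{\{j\in S\}}$. Given $\omega$, let $\cA$ consist of $\{1,\dots,N\}$ and the sets $S$ with $\omega_S=1$. No set of size $N/2$ contains another, so $F_\cA(z(u_S^{r_0}))=h\omega_S$. Apply Theorem~\ref{thm:univ} with $r=r_0$ and $\eta=h/4$.
\end{proof}

\begin{corollary}\label{cor:entLB}
Let $\gamma_\eps$ be uniform on $\{u_1,\dots,u_J\}$. Then $\cG(H_*)$ contains at least $2^{J/8}$ operators at mutual distance $\gtrsim\eps$ in $L^2(\gamma_\eps,\cY)$. In particular,
\[
\log\log\cN(\eps,\cG(H_*),\|\cdot\|_{\infty,\cY})\simeq\log\log\cN(\eps,\cL,\|\cdot\|_{\infty,\cY})\simeq\eps^{-d/\alpha}.
\]
\end{corollary}
\begin{proof}
The Varshamov--Gilbert lemma \cite[Lemma~2.9]{Tsy} provides $2^{J/8}$ words at mutual Hamming distance at least $J/8$. If $\omega_i\ne\omega_i'$, then $|G_\omega(u_i)-G_{\omega'}(u_i)|\ge\eps/2$ on $r_0\Sigma$, a set whose measure depends only on $d$. Combine this with Proposition~\ref{prop:entUB}.
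\end{proof}

\section{Information-Theoretic Lower Bounds}

\begin{lemma}\label{lem:fano}
Suppose that $\cG(H)$ contains $K$ operators at mutual distance at least $2\eps$ in $L^2(\gamma,\cY)$, where $\log K\ge2+4L^2n/\sigma^2$. Then $\cR_n(\cG(H),\gamma)\ge\eps^2/2$ in both observation models.
\end{lemma}
\begin{proof}
In both models, the Kullback--Leibler divergence between the laws under $G$ and $G'$ equals $\frac n{2\sigma^2}\|G-G'\|^2_{L^2(\gamma,\cY)}\le2L^2n/\sigma^2$. By Fano's inequality, every test between the $K$ operators has average error probability at least $1-(2L^2n/\sigma^2+\log2)/\log K\ge\frac12$. Apply this to the test that selects the operator nearest to $\widehat G_n$.
\end{proof}

\subsection{The Least Favourable Design}

\begin{theorem}\label{thm:LB}
For $d\ge3$ and $\alpha\ge2d$, we have $\sup_\gamma\cR_n(\cG(H_*),\gamma)\gtrsim(\log n)^{-2\alpha/d}$.
\end{theorem}
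\begin{proof}
Choose $\eps\simeq(\log n)^{-\alpha/d}$ so that $J\ge n^2$ in Proposition~\ref{prop:shatter}. Apply Corollary~\ref{cor:entLB} and Lemma~\ref{lem:fano} with $\gamma=\gamma_\eps$.
\end{proof}

\begin{remark}
The proof only needs the divergences to be polynomially bounded in $n$. The same lower bound therefore holds for noise levels $\sigma=n^{-k}$ with any fixed $k$. By the chain rule for the divergence, it also holds when the learner chooses the training inputs adaptively from $K_\alpha$.
\end{remark}

\subsection{Product Designs}

The design in Theorem~\ref{thm:LB} depends on $n$. The curse also holds for fixed designs of the type used in \cite{RWZ,HWZ}. Let $(\psi_j)$ be the real trigonometric basis of $L^2(\T^d)$, ordered by increasing frequency, and let $\gamma$ be the law of
\begin{equation}\label{eq:product}
X=\varrho\sum_{j\ge1}c_jj^{-s}\psi_j,\qquad c_j\overset{\text{i.i.d.}}{\sim}\operatorname{Unif}([-1,1]).
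\end{equation}
Here $s\ge6$, and $\varrho>0$ is small enough that $X\in K_{2d}$.

\begin{theorem}\label{thm:product}
For $d\ge3$ and the design \eqref{eq:product}, there is $C<\infty$ with $\cR_n(\cG(H_*),\gamma)\gtrsim(\log n)^{-C}$.
\end{theorem}

The proof, given in Appendix~\ref{app:product}, applies Theorem~\ref{thm:univ} in a small cube. It uses an event of polynomially small probability on which $X$ is very flat in that cube.

\section{Upper Bounds for Least Squares Estimators}

\begin{theorem}\label{thm:UB}
In both models, $\sup_\gamma\cR_n(\cL,\gamma)\lesssim(\log n)^{-2\alpha/d}$. For convex admissible $H$, we have $\sup_\gamma\cR_n(\cG(H),\gamma)\lesssim n^{-1/(d+1)}$.
\end{theorem}
\begin{proof}
Let $\cM$ be either class and let $\mathcal C\subset\cM$ be a minimal $\eps$-net for $\|\cdot\|_{\infty,\cY}$. In \eqref{eq:rd}, let $\widehat G$ minimize $\sum_i\big(\|G(X_i)\|_\cY^2-2\langle Y_i,G(X_i)\rangle\big)$ over $\mathcal C$. Equivalently, $\widehat G$ minimizes
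\[
D_G=\sum_{i=1}^n\big(\Delta_i-2\sigma\langle\xi_i,(G-G_0)(X_i)\rangle\big),\qquad\Delta_i=\|(G-G_0)(X_i)\|_\cY^2\le4L^2 .
\]
Put $\lambda=1/(4\sigma^2+4L^2)$ and write $\|\cdot\|$ for the norm of $L^2(\gamma,\cY)$. Given $X_i$, the $i$-th summand has Laplace transform $e^{-\lambda\Delta_i+2\lambda^2\sigma^2\Delta_i}\le1-\lambda\Delta_i/4$ at $\lambda$. Hence
\[
\E\exp\big(\lambda(\tfrac n4\|G-G_0\|^2-D_G)\big)\le1 .
\]
In \eqref{eq:wn} the same holds for $D_G=n\|G-G_0\|^2-2\sigma\sqrt n\,\mathbb W(G-G_0)$, which is again observable up to a term independent of $G$. Sum over $\mathcal C$, apply Jensen's inequality, and use $\E D_{\widehat G}\le\min_{G\in\mathcal C}\E D_G\le n\eps^2$. This yields
\[
\E\|\widehat G-G_0\|^2\le4\eps^2+\frac{4\log|\mathcal C|}{\lambda n}.
\]
Now apply Proposition~\ref{prop:entUB}. For $\cL$, choose $\eps\simeq(\log n)^{-\alpha/d}$ with $\log|\mathcal C|\le\sqrt n$. For convex $H$, choose $\eps=n^{-1/(2d+2)}$.
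\end{proof}

Since $\cG(H_*)\subset\cL$, Theorems~\ref{thm:LB}, \ref{thm:product} and~\ref{thm:UB} prove Theorem~\ref{thm:main}.

\section{Application to Neural Operators}

Shattering also gives a lower bound on model size, with no restriction on the size or precision of the weights. Consider an architecture made of a fixed encoder, a ReLU network with a fixed graph and $W$ real parameters, and a fixed linear decoder.

\begin{corollary}
Let $d\ge3$ and $\alpha\ge2d$. If the architecture approximates every element of $\cG(H_*)$ to a small accuracy $\eps$ in $\|\cdot\|_{\infty,\cY}$, then $W\ge\exp(c\eps^{-d/\alpha})$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:shatter} with $C\eps$ in place of $\eps$, for a large dimensional constant $C$. Average the output of the model over $r_0\Sigma$ and threshold it at $C\eps/2$. The resulting classifiers shatter the encodings of $u_1,\dots,u_J$. Their VC dimension is bounded by a polynomial in $W$ \cite{GJ}.
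\end{proof}

\section{Conclusion and Further Directions}

Solving a local, well-posed equation does not make an operator easier to learn than an arbitrary nonexpansive map. This remains true when the equation is known up to one bounded scalar coefficient. Algebraic rates for \eqref{eq:HJ} require something more. Convexity of $H$ suffices, and by Lemma~\ref{lem:basic} so does a uniform H\"older bound on $V$.

Our results leave several questions open. The Hamiltonian \eqref{eq:Hstar} is built for the purpose, and we do not know which other nonconvex Hamiltonians behave in the same way. The construction needs connected spheres in $\R^{d-1}$ and does not cover $d\le2$. For $1\le\alpha<2d$, the lower bound $(\log n)^{-4}$ inherited from $\alpha=2d$ still excludes algebraic rates, but it does not match the upper bound. The exponent for product designs is also undetermined. Finally, the statistical lower bounds require some noise, since an exact output may reveal the fine structure of $V$.

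\appendix
\section{Proof of Theorem~\ref{thm:product}}\label{app:product}

Let $\ell=(s-1)d-\frac1{10}$. The coefficient of a frequency $\nu$ in \eqref{eq:product} is uniform on an interval of length $\simeq|\nu|^{-sd}$, so the support of $\gamma$ is bounded in $C^\ell$. Let $r=4\pi/k$ for a large integer $k$. Constants below do not depend on $r$.

\paragraph{An event on which the input is flat.}
On $rQ$, the gradient $\nabla X$ is within $Cr^{\ell-1}$ of its Taylor polynomial at $0$, whose coefficients are bounded. So the support of $\gamma$ is covered by at most $r^{-C}$ translates of the symmetric convex set
\[
A=\{X:\ \Lip(X^r|_Q)\le C_1r^{\ell-1}\}.
\]
The measure $\gamma$ is symmetric and log-concave \cite{Bor}. Therefore $\gamma(A)\ge\gamma(A+f)^{1/2}\gamma(A-f)^{1/2}=\gamma(A+f)$ for every $f$, and $\gamma(A)\ge r^C$. Put $a=8C_1\operatorname{diam}(Q)\,r^{\ell-1}$. On $A$ we have $\osc(X^r|_Q)\le a/8$ and $\Lip(X^r|_Q)\le a$.

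\paragraph{The task.}
Let $M\simeq r^{-d-1/5}$ be even, $N=M^2$ and $y_j=\frac j{2N}e_1$. Since $\ell-1>4d+\frac45$, we have $a\le c_0N^{-2}$ for small $r$, and $X^r$ is an input for all $X\in A$. Split the indices into $M$ blocks by writing $j-1=lM+i$ with $0\le l,i<M$. Let $\theta$ be a $\frac12$-Lipschitz function of $x_1$, with values in $[0,a/2]$, that equals
\[
\theta_j=\frac a{2M}(i+\upsilon_j)\qquad\text{for }|x_1-j/(2N)|\le a .
\]
Here $\upsilon_j\in[0,1]$. The features satisfy $|z_j-X^r(y_j)-\theta_j|\le a^2$.

Choose the $\upsilon_j$ independently and uniformly. For fixed $X$, a union bound shows that, with probability at least $\frac12$, any two features differ by at least $\Delta=a/(4M^5)$. By Fubini's theorem we can fix the $\upsilon_j$ so that this holds on a set $A'\subset A$ with $\gamma(A')\ge\gamma(A)/2$. For $X\in A'$, let $S(X)$ be the set of indices of the $N/2$ largest features, and let $\mu(X)$ be the smallest of these features.

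\paragraph{Each value of $S(X)$ is unlikely.}
The $(N/2)$-th largest $\theta_j$ is within $a/(2M)$ of $a/4$. Hence $\mu(X)-X^r(x)\in[0,a/2]$ for all $x\in Q$. Let $n_l$ be the number of indices of block $l$ outside $S(X)$. For $j$ in that block and $x\in[\frac l{2M},\frac{l+1}{2M}]e_1$, we have $|z_j-\theta_j-X^r(x)|\le a/M$. It follows that
\[
\Big|\mu(X)-X^r(x)-\frac{a\,n_l}{2M}\Big|\le\frac{2a}M .
\]
So if $S(X)=S(X')$, then $X-X'$ is within $4ra/M$ of a constant on the segment $[0,2\pi/k]e_1$.

Condition on all coefficients except those of $\cos(ikx_1)$, $1\le i\le I$. On that segment these functions are orthogonal to each other and to the constants. Prescribing $S(X)$ therefore confines each of their coefficients to an interval of length $Cra/M$. Consequently,
\[
p_S:=\gamma\big(A'\cap\{S(X)=S\}\big)\le\Big(C\frac{ra}M(Ik)^{sd}\Big)^I\le\big(Cr^{1/10}I^{sd}\big)^I\le2^{-I}
\]
for a suitable integer $I\simeq r^{-1/(10sd)}$.

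\paragraph{The packing.}
For a family $\cB$ of sets of size $N/2$, let $\cA$ consist of $\cB$ and all sets of size $N/2+1$. For $X\in A'$, the value $F_\cA(z)$ is the $(N/2)$-th largest feature if $S(X)\in\cB$, and the next largest feature otherwise. Let $G_\cB$ be given by Theorem~\ref{thm:univ} with $\eta=\Delta/4$. Then
\[
\|G_\cB-G_{\cB'}\|^2_{L^2(\gamma,\cY)}\gtrsim r^{d+2}\Delta^2\sum_{S\in\cB\triangle\cB'}p_S .
\]
Draw $\cB$ and $\cB'$ independently and uniformly. The sum has mean $\gamma(A')/2$, and $\sum_Sp_S^2\le2^{-I}$. By Hoeffding's inequality, the sum is below $\gamma(A')/4$ with probability at most $\exp(-\gamma(A')^22^I/8)$. A union bound gives $\lfloor\exp(\gamma(A')^22^I/16)\rfloor$ operators in $\cG(H_*)$ at mutual distance at least $r^C$.

Finally, take $r\simeq(\log n)^{-20sd}$, so that $I\simeq(\log n)^2$. Then $\gamma(A')^22^I\ge n^2$ for large $n$, and Lemma~\ref{lem:fano} completes the proof.\qed

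\end{document}
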